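\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inte}{int}

\title[Total scalar curvature comparison]{Total scalar curvature comparison and volume gaps for positive mean RC curvature}
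\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datar and Seshadri showed that a compact K\"ahler $n$-fold with mean RC curvature at least $(n+1)/n$ has at most the volume of complex projective space. We prove that its total scalar curvature is also at most that of projective space. For $n\geq2$, equality holds only on projective space, in the Fubini--Study class.

If the Ricci curvature is at least $n+1$, or the holomorphic sectional curvature is at least $2$, this inequality implies and sharpens the known optimal volume bounds. In these cases we also bound the integral of the excess curvature linearly by the volume deficit.

The method gives volume gaps independent of the dimension. For example, holomorphic sectional curvature at least $2$ and volume greater than $8/9$ of the maximum force the manifold to be biholomorphic to projective space.
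\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n\geq2$. We write $H_\omega$ for its holomorphic sectional curvature and $S_\omega$ for its complex scalar curvature. The Fubini--Study metric $\omega_{\FS}\in2\pi c_1(\mathcal O_{\PP^n}(1))$ has $\Ric=(n+1)\omega_{\FS}$, $H\equiv2$ and $S\equiv n(n+1)$. We measure volume and total scalar curvature against this model:
\[
 \cV=\frac1{(2\pi)^n}\int_X\omega^n,
 \qquad
 \cS=\frac1{n(n+1)(2\pi)^n}\int_XS_\omega\,\omega^n .
\]

Extending Fujita's theorem on K\"ahler--Einstein manifolds \cite{Fujita}, Zhang \cite{Zhang} proved that $\Ric_\omega\geq(n+1)\omega$ implies $\cV\leq1$. Xiong and Yang \cite{XY} obtained this bound for $H_\omega\geq2$ under an assumption on the conjugate radius, which Datar and Seshadri \cite{DS} removed. The main theorem of \cite{DS} uses only the bound $\mu_{\RC}\geq(n+1)/n$ on the \emph{mean RC curvature}, a consequence of either hypothesis. It states that $\cV\leq1$, and that $\cS=1$ when $\cV=1$.

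This leaves open how large $\cS$ can be when the volume is not maximal. The curvature is only bounded below, and $\cS$ can stay away from zero while $\cV\to0$. Our main result is that projective space maximizes $\cS$ as well.

\begin{theorem}\label{thm:main}
Suppose that $\mu_{\RC}\geq(n+1)/n$ on $X$. Then
\[
 \int_XS_\omega\,\omega^n\leq n(n+1)(2\pi)^n .
\]
Equality holds if and only if $X$ is biholomorphic to $\PP^n$ and $[\omega]=[\omega_{\FS}]$. More precisely,
\begin{equation}\label{eq:main}
 \cS\leq\cV+\kappa_n(1-\cV),
 \qquad
 \kappa_n:=\frac1n\Bigl(\frac n{n-1}\Bigr)^{n-1}.
\end{equation}
\end{theorem}

Note that $\kappa_2=1$, and that $\kappa_n<e/n<1$ for $n\geq3$. Under either of the two classical hypotheses we have $S_\omega\geq n(n+1)$ pointwise, so the bound on $\cS$ is stronger than the bound on $\cV$.

\begin{corollary}\label{cor:main}
Suppose that $\Ric_\omega\geq(n+1)\omega$ or $H_\omega\geq2$, and let $\overline S$ be the average of $S_\omega$. Then
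\[
 \int_X\omega^n\leq\frac{n(n+1)}{\overline S}\,(2\pi)^n\leq(2\pi)^n .
\]
The first inequality is an equality if and only if $(X,\omega)$ is biholomorphically isometric to $(\PP^n,\omega_{\FS})$. Moreover,
\begin{equation}\label{eq:stability}
 \int_X\bigl|S_\omega-n(n+1)\bigr|\,\omega^n
 \leq e(n+1)\Bigl((2\pi)^n-\int_X\omega^n\Bigr).
\end{equation}
\end{corollary}

The integrand in \eqref{eq:stability} is the trace norm of $\Ric_\omega-(n+1)\omega$ in the first case. In the second it is $n(n+1)/2$ times the spherical mean of $|H_\omega-2|$. The metrics $c\,\omega_{\FS}$ with $c\uparrow1$ show that $e(n+1)$ cannot be replaced by a constant smaller than $n+1$.

The analysis of equality also yields two gap theorems, with constants that do not depend on $n$.

\begin{theorem}\label{thm:gap}\leavevmode
\begin{enumerate}
\item If $\mu_{\RC}\geq(n+1)/n$ and $\cV>44/45$, then a Zariski open subset of $X$ is isomorphic to the complement in $\PP^n$ of an algebraic subset of codimension at least two. In particular, $X$ is rational.
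\item If $H_\omega\geq2$ and $\cV>8/9$, then $X$ is biholomorphic to $\PP^n$.
\end{enumerate}
\end{theorem}

The earlier result closest to Theorem~\ref{thm:main} is due to Lyu and Zhang \cite{LyuZhang}. When $[\omega]/2\pi$ is rational and $T_X$ is slope semistable with respect to it, their volume estimate is equivalent to $\cS\leq\cV^{(n-1)/n}$. Our hypotheses do not imply semistability, and that inequality fails without it; see Section~\ref{sec:remarks}. For the Ricci bound, Y.~Liu proved the existence of a volume gap in the appendix to \cite{Zhang}, and Li, Miao and Zhang \cite{LMZ} found the sharp threshold $2(n/(n+1))^n$. Their proofs use that $X$ is Fano, which need not hold here. In another direction, Ge and Zhang \cite{GZ} extended the volume bound for $H_\omega\geq2$ to geodesic balls.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Put $\xi=(n+1)[\omega]/2\pi$. We attach to $\xi$ and a very general point of $X$ an Okounkov body $\Delta\subset\R^n_{\geq0}$ of volume $\xi^n/n!$. The vanishing theorem and the jet argument of \cite{DS} show that the coordinates of its barycentre add up to at most $n$. Curvature enters the proof of \eqref{eq:main} only through this fact and the projectivity of $X$.

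The total scalar curvature is controlled by the boundary of $\Delta$. An $L^2$ estimate turns each interior lattice point of the body of a line bundle $D$ into a section of $K_X+D$. This limits the speed at which the body shrinks when a small multiple of $K_X$ is added. As a result, $c_1(X)\cdot\xi^{n-1}/(n-1)!$ is at most the lattice perimeter of $\Delta$.

We then show that the simplex of $\PP^n$ has the largest lattice perimeter among all bodies satisfying the barycentre condition. The tools are successive minima and the subspace concentration of cone-volume measures.

For equality and for the gaps, we apply the same $L^2$ estimate to the anticanonical class of a Mori contraction. Unless the variety is $\PP^n$, its body misses a fixed proportion of the simplex.

\subsection{Organisation of the paper}

Section~\ref{sec:body} constructs the body and records what curvature implies about it. Section~\ref{sec:adjoint} proves the perimeter inequality, and Section~\ref{sec:convex} contains the convex geometry. Mori contractions are treated in Section~\ref{sec:mori}. The results above are proved in Section~\ref{sec:proofs}.

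\subsection*{Conventions}

Curvature is normalized as in \cite{DS}. Thus $S_\omega=\operatorname{tr}_\omega\Ric_\omega$, and $H_\omega$ is the sectional curvature of complex lines for the metric $\omega(\cdot,J\cdot)$. The mean RC curvature is
\[
 \mu_{\RC}(x)=\max_B\ \min_{|v|=1}\ \sum_{i,j}B^{i\bar j}R(e_i,\bar e_j,v,\bar v),
\]
where $(e_i)$ is a unitary basis of $T^{1,0}_xX$ and $B$ ranges over positive semidefinite Hermitian matrices of trace one. With $\xi$ as above,
\begin{equation}\label{eq:numerical}
 \cV=\frac{\xi^n}{(n+1)^n},\qquad \cS=\frac{-K_X\cdot\xi^{n-1}}{(n+1)^n}.
\end{equation}
On $\R^n$ we write $\vol$ for Lebesgue measure and $\|\cdot\|$ for the Euclidean norm. We put $\one=(1,\dots,1)$, $|y|=y_1+\dots+y_n$ and $y_0=n+1-|y|$. The model simplex
\[
 \Sigma=\{y\in\R^n: y_0,y_1,\dots,y_n\geq0\}
\]
has barycentre $\one$ and volume $(n+1)^n/n!$.

\section{The convex body of the K\"ahler class}\label{sec:body}

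Let $x$ be a smooth point of a normal projective $n$-fold, and fix local coordinates $z$ centred at $x$. Order $\Z_{\geq0}^n$ first by degree and then lexicographically. For a nonzero section $s$ of a line bundle near $x$, let $\nu(s)$ be the least exponent in its Taylor series, so that $|\nu(s)|=\ord_xs$. Every finite-dimensional space of sections has a basis with distinct values of $\nu$.

For a big $\Q$-Cartier divisor $D$, the \emph{Okounkov body} $\Delta_x(D)$ is the closure of the set of points $\nu(s)/k$ with $0\neq s\in H^0(kD)$. Up to a unimodular change of coordinates, it is the body of a flag on the blow-up of $x$. By \cite{LM}, it is a convex body, it depends only on the numerical class of $D$, and its volume is $D^n/n!$ when $D$ is ample. Also $\Delta_x(tD)=t\Delta_x(D)$ for rational $t>0$, and
\begin{equation}\label{eq:superadd}
 \Delta_x(D)+\Delta_x(D')\subset\Delta_x(D+D').
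\end{equation}
Multiplying by sections that do not vanish at $x$ shows that $\Delta_x(D)\subset\Delta_x(D+A)$ for semiample $A$.

We use the following results.

\begin{theorem}[{\cite[Lemma 2.2, Theorem 3.1, Corollary 3.2]{DS}}]\label{thm:DS}
Each of the conditions $\Ric_\omega\geq(n+1)\omega$ and $H_\omega\geq2$ implies $\mu_{\RC}\geq(n+1)/n$. If $\mu_{\RC}\geq(n+1)/n$, then $H^2(X,\R)=H^{1,1}(X,\R)$. If in addition $F$ is a Hermitian holomorphic line bundle with $\sqrt{-1}\Theta(F)\leq a\omega$, $a\geq0$, and $(\Omega_X^1)^{\otimes m}\otimes F$ has a nonzero section, then $m\leq na/(n+1)$.
\end{theorem}

Assume for the rest of this section that $\mu_{\RC}\geq(n+1)/n$. Then $X$ is projective and $\xi$ is an ample real class. Fix ample $\Q$-divisors $L_j\to\xi$ such that $L_{j+1}-L_j$ and $\xi-L_j$ are ample. By the $\partial\bar\partial$-lemma, each integral multiple $kL_j$ has a metric with
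\begin{equation}\label{eq:curv}
 \sqrt{-1}\Theta(kL_j)\leq k(n+1-\delta_j)\omega,\qquad 0<\delta_j<1 .
\end{equation}
The bodies $\Delta_x(L_j)$ increase with $j$ and lie in the body of a fixed ample divisor. Let $\Delta_x$ be their Hausdorff limit. Then
\begin{equation}\label{eq:volume}
 \vol\Delta_x=\cV\cdot\vol\Sigma .
\end{equation}
Call a convex body \emph{admissible} if it lies in $\R^n_{\geq0}$ and its barycentre $b$ satisfies $|b|\leq n$.

\begin{proposition}\label{prop:curvature}\leavevmode
\begin{enumerate}
\item The class $K_X+\xi$ is not big.
\item For very general $x$, the bodies $\Delta_x(L_j)$ and $\Delta_x$ are admissible.
\item If $H_\omega\geq2$, then $\Delta_x\subset\Sigma$ for every $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise $k(K_X+L_j)$ has a nonzero section for some $j$ and $k$. As $K_X^{\otimes k}\subset(\Omega^1_X)^{\otimes nk}$, this contradicts Theorem~\ref{thm:DS} and \eqref{eq:curv}.

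(2) This is the Wronskian argument of \cite[Proposition 4.1]{DS}; see also \cite{LyuZhang}. Let $F=kL_j$ with $k$ large and divisible, and let $s_1,\dots,s_N$ be a basis of $H^0(F)$. For large $r$, the section $\tau=j^rs_1\wedge\dots\wedge j^rs_N$ of $\bigwedge^NJ^rF$ is nonzero. The jet bundle is filtered by order of vanishing, with graded pieces $\operatorname{Sym}^p\Omega_X^1\otimes F$. Let $M$ be the weight of $\tau$ for the induced filtration. The graded piece of weight $M$ embeds in a direct sum of copies of $(\Omega^1_X)^{\otimes M}\otimes F^{\otimes N}$. Applying Theorem~\ref{thm:DS} to the leading term of $\tau$ gives $M\leq nkN$.

Let $x$ be a point at which this leading term does not vanish. A change of basis multiplies $\tau$ by a constant, so we may assume that the $\nu(s_i)$ are distinct. The initial forms of the $s_i$ at $x$ are then linearly independent, and hence $M=\sum_i|\nu(s_i)|$. So $|y|$ has average at most $n$ on the $N$ points $\nu(s_i)/k$. These points lie in $\Delta_x(L_j)\cap k^{-1}\Z^n$, and $N=(1+o(1))k^n\vol\Delta_x(L_j)$. They therefore equidistribute in $\Delta_x(L_j)$ as $k\to\infty$. A very general $x$ works for all $j$ and $k$, and admissibility passes to the limit $\Delta_x$.

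(3) We use the radial comparison behind G.~Liu's three circle theorem \cite{Liu}. By \eqref{eq:curv}, it suffices to show that $\ord_xs\leq a$ whenever $0\neq s\in H^0(F)$ and $\sqrt{-1}\Theta(F)\leq a\omega$. If not, choose $\lambda<\ord_xs$ and $0<c<1$ with $\lambda c^2>a$. The diameter of $X$ is at most $\pi/\sqrt2$ \cite{Tsukamoto}, so $r=c\,d(x,\cdot)/\sqrt2<\pi/2$. The function
\[
 f=\log|s|^2-\lambda\log\sin^2r
\]
tends to $-\infty$ at $x$. It thus has a maximum at a point $x'\neq x$ with $s(x')\neq0$.

Let $\gamma$ be a unit speed minimizing geodesic from $x$ to $x'$. Let $\square$ denote the trace of the Hessian at $x'$ on the span of $\gamma'$ and $J\gamma'$. Second variation with the field $\sin(\sqrt2ct)J\gamma'(t)$ gives $\square r\leq c^2\cot2r$ in the barrier sense. Hence
\[
 \square\log\sin^2r\leq-\frac{c^2}{\sin^2r}+2c^2\cot r\cot2r=-2c^2 .
\]
Since $\square\log|s|^2\geq-2a$, we get $\square f\geq2(\lambda c^2-a)>0$ in the barrier sense. This is impossible at a maximum.
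\end{proof}

\section{Adjoint sections and lattice perimeter}\label{sec:adjoint}

No curvature assumption is made in Sections~\ref{sec:adjoint}--\ref{sec:mori}. The proof of the next lemma rescales sections to their leading monomials, a device used by Ito \cite{Ito} and Witt Nystr\"om \cite{WN}.

\begin{lemma}\label{lem:adjoint}
Let $x$ be a smooth point of a normal $\Q$-factorial projective $n$-fold $Y$, and let $D$ be a big integral Weil divisor. For every $p\in\Z^n\cap\inte\Delta_x(D)$ there is a section $\tau\in H^0(Y,K_Y+D)$ with $\nu(\tau)=p-\one$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is smooth. Indeed, take a resolution $\pi$ that is an isomorphism near $x$, apply the result to $\lceil\pi^*D\rceil$, and push the section forward. Trivialize $D$ near $x$. Choose $k$ and $s_1,\dots,s_N\in H^0(kD)$, with leading coefficients $1$, such that $p$ is interior to the convex hull of the points $a_j=\nu(s_j)/k$.

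\emph{Step 1: a model on the torus.} The function
\[
 G(r)=\log\sum_je^{\langle a_j-p,r\rangle},\qquad r\in\R^n,
\]
has positive definite Hessian and tends to $+\infty$ at infinity. Choose $\chi\in C_c^\infty(\R^n)$ equal to $1$ on $\{G\leq\min G+1\}$. For $R\geq1$ and $\zeta\in(\C^*)^n$ put $r_i=R^{-1}\log|\zeta_i|^2$ and
\[
 \psi=R\log\sum_j|\zeta^{\nu(s_j)}|^{2/(kR)},
 \qquad
 \eta=\chi(r)\,\zeta^{p-\one}\,d\zeta,
\]
where $d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_n$. Then $\psi=RG(r)+\log|\zeta^p|^2$. Hence $|\zeta^{p-\one}d\zeta|^2e^{-\psi}$ is $e^{-RG}$ times Haar measure, and
\[
 |\bar\partial\chi|^2_{\sqrt{-1}\partial\bar\partial\psi}
 =R^{-1}\bigl\langle(\nabla^2G)^{-1}\nabla\chi,\nabla\chi\bigr\rangle\leq C/R .
\]
The weight $e^{-RG}$ is at most $e^{-R(\min G+1)}$ on the support of $\nabla\chi$, and at least this number on $\{G\leq\min G+1\}$. We can therefore fix $R$ so large that
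\begin{equation}\label{eq:small}
 \int|\bar\partial\eta|^2_{\sqrt{-1}\partial\bar\partial\psi}\,e^{-\psi}<\int|\eta|^2e^{-\psi}.
\end{equation}
Let $\Omega\subset(\C^*)^n$ be the support of $\eta$. It is compact and $(S^1)^n$-invariant.

\emph{Step 2: rescaling.} Choose a basis $(\tau_l)$ of $H^0(K_Y+D)$, possibly empty, with distinct values of $\nu$. Put $\lambda=(1+\delta,1+\delta^2,\dots,1+\delta^n)$. For small $\delta>0$, and for each $f$ among the $s_j$ and $\tau_l$, the exponent $\nu(f)$ is the unique minimizer of $\langle\lambda,\cdot\rangle$ among the exponents of $f$. Let $\Phi_t(\zeta)=(t^{\lambda_1}\zeta_1,\dots,t^{\lambda_n}\zeta_n)$. For small $t>0$ it maps a neighbourhood of $\Omega$ into the chart at $x$. As $t\to0$, the function $t^{-\langle\lambda,\nu(f)\rangle}f\circ\Phi_t$ converges locally uniformly to the leading term of $f$. Consequently
\[
 \psi_t=R\log\sum_j\bigl|t^{-\langle\lambda,\nu(s_j)\rangle}s_j\bigr|^{2/(kR)}
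\]
is the weight of a semipositive singular metric on $D$, and $\psi_t\circ\Phi_t\to\psi$ smoothly near $\Omega$.

\emph{Step 3: solving $\bar\partial$.} Regard $\eta_t=(\Phi_t)_*\eta$ as a smooth $D$-valued $(n,0)$-form on $Y$. Let $Y^\circ$ be an affine open set on which no $s_j$ vanishes. There $\psi_t$ is smooth and semipositive, and it is strictly positive on the support of $\eta_t$. The H\"ormander--Demailly estimate \cite[Chapter VIII, Theorem 6.1]{Demailly} gives $v_t$ on $Y^\circ$ with $\bar\partial v_t=\bar\partial\eta_t$ and
\[
 \int|v_t|^2e^{-\psi_t}\leq\int|\bar\partial\eta_t|^2_{\sqrt{-1}\partial\bar\partial\psi_t}\,e^{-\psi_t}.
\]
The holomorphic form $\eta_t-v_t$ is locally $L^2$ on $Y$, so it extends to a section of $K_Y+D$.

Pull back by $\Phi_t$ and use \eqref{eq:small}. In $L^2(\Omega,e^{-\psi})$ we obtain
\[
 \limsup_{t\to0}\ \operatorname{dist}\bigl(\eta,\Phi_t^*H^0(K_Y+D)\bigr)<\|\eta\|.
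\]
By Step 2, these subspaces converge to the span of the mutually orthogonal forms $\zeta^{\nu(\tau_l)}d\zeta$. So $\eta$ is not orthogonal to all of these forms. Integration over $(S^1)^n$ shows that $\nu(\tau_l)=p-\one$ for some $l$.
\end{proof}

For a unit vector $u\in\R^n$, put $\rho(u)=1/\|w\|$ if $u=w/\|w\|$ with $w\in\Z^n$ primitive, and $\rho(u)=0$ otherwise. The group $\langle u,\Z^n\rangle$ equals $\rho(u)\Z$ in the first case and is dense in $\R$ in the second. If $Q$ is a convex body with surface area measure $\sigma_Q$, its \emph{lattice perimeter} is
\[
 \Per Q=\int\rho\,d\sigma_Q=\sum_{w\text{ primitive}}A_w,
 \qquad A_w=\frac{\sigma_Q(\{w/\|w\|\})}{\|w\|}.
\]
For example, $\Per\Sigma=n\vol\Sigma$. Surface area measures and mixed area measures depend weakly continuously on the bodies \cite[Chapters 4 and 5]{Schneider}. As $\rho$ is upper semicontinuous, $\Per$ is upper semicontinuous for Hausdorff convergence.

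\begin{proposition}\label{prop:perimeter}
Let $L$ be an ample $\Q$-divisor on a smooth projective $n$-fold $X$. For every $x\in X$,
\[
 \frac{-K_X\cdot L^{n-1}}{(n-1)!}\leq\Per\Delta_x(L).
\]
\end{proposition}

\begin{proof}
For rational $t$ near $0$, let $Q_t=\Delta_x(L+tK_X)+t\one$, with support function $h_t$. By \eqref{eq:superadd}, $h_t(u)$ is concave in $t$. Hence the continuous functions $\theta_t=(h_0-h_t)/t$ on the unit sphere are uniformly bounded, and they decrease to a limit $\theta$ as $t\downarrow0$. In particular $Q_t\to Q_0$. For $0<t\leq s$, multilinearity of mixed volumes gives
\[
 \frac{\vol Q_0-\vol Q_t}{t}
 =\frac1n\sum_{i=0}^{n-1}\int\theta_t\,d\sigma_{i,t}
 \leq\frac1n\sum_{i=0}^{n-1}\int\theta_s\,d\sigma_{i,t},
\]
where $\sigma_{i,t}$ is the mixed area measure of $i$ copies of $Q_0$ and $n-1-i$ copies of $Q_t$. Now $\vol Q_t=(L+tK_X)^n/n!$. Letting $t\downarrow0$ and then $s\downarrow0$, we find
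\[
 \frac{-K_X\cdot L^{n-1}}{(n-1)!}\leq\int\theta\,d\sigma_{Q_0}.
\]

Almost every $y\in\partial Q_0$ has a unique outer unit normal $u$, so it suffices to prove $\theta(u)\leq\rho(u)$ for such $u$. Fix $\delta>0$. Every translate of $\Z^n$ meets the open slab
\[
 \{v:-\rho(u)-\delta<\langle u,v\rangle<0\}.
\]
By compactness of $\R^n/\Z^n$, some compact subset $C$ of the slab meets every translate. The sets $k(\inte Q_0-y)$ increase to the open half-space $\{\langle u,v\rangle<0\}$, so they contain $C$ for large $k$. Take such a $k$ with $kL$ integral, and take a lattice point $p\in ky+C\subset\inte\Delta_x(kL)$. Lemma~\ref{lem:adjoint} gives $p-\one\in\Delta_x(kL+K_X)$, that is, $p/k\in Q_{1/k}$. Therefore
\[
 \theta(u)\leq\theta_{1/k}(u)\leq\langle u,ky-p\rangle<\rho(u)+\delta .\qedhere
\]
\end{proof}

\section{Estimates for convex bodies}\label{sec:convex}

We start with a form of the first moment argument used in \cite{Fujita,DS}.

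\begin{lemma}\label{lem:moment}
An admissible body $Q$ satisfies $\vol Q\leq\int_{Q\cap\Sigma}y_0\,dy\leq\vol\Sigma$. If $\vol Q=\vol\Sigma$, then $Q=\Sigma$.
\end{lemma}

\begin{proof}
The mean of $y_0$ is at least $1$ on $Q$ and equals $1$ on $\Sigma$. Also $y_0<0$ on $Q\setminus\Sigma$ and $y_0>0$ on $\inte\Sigma$. So $\vol Q\leq\int_Qy_0\leq\int_{Q\cap\Sigma}y_0\leq\int_\Sigma y_0=\vol\Sigma$, and equality throughout forces $Q=\Sigma$.
\end{proof}

Let $Q$ be a convex body with barycentre $b$, and put $d(w)=\max_{y\in Q}\langle w,y-b\rangle$. The subspace concentration theorem, due to Henk and Linke \cite{HL} for polytopes and to B\"or\"oczky and Henk \cite{BH} in general, states that
\begin{equation}\label{eq:BH}
 \int_{W\cap S^{n-1}}d(u)\,d\sigma_Q(u)\leq\dim W\cdot\vol Q
\end{equation}
for every linear subspace $W\subset\R^n$. The idea of combining such an inequality with successive minima comes from the work of Henk, Sch\"urmann and Wills \cite{HSW} on symmetric lattice polytopes.

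\begin{proposition}\label{prop:convex}
Let $Q$ be admissible, and put $v=\vol Q/\vol\Sigma$ and $q=\Per Q/\Per\Sigma$. Then
\[
 q\leq v+\kappa_n(1-v)\leq1 .
\]
If $q=1$, then $Q=\Sigma$.
\end{proposition}

\begin{proof}
Put $W_0=0$. Inductively, let $w_j$ minimize $d$ on $\Z^n\setminus W_{j-1}$, and put $W_j=W_{j-1}+\R w_j$ and $d_j=d(w_j)$. Then $0<d_1\leq\dots\leq d_n$. The independent lattice vectors $-e_i$ satisfy $d(-e_i)\leq b_i$, so $d_j$ is at most the $j$-th smallest coordinate of $b$. Thus
\begin{equation}\label{eq:sum}
 d_1+\dots+d_n\leq n .
\end{equation}
The affine map $y\mapsto\bigl(1-\langle w_j,y-b\rangle/d_j\bigr)_{j=1}^n$ sends $Q$ to a body in $\R^n_{\geq0}$ with barycentre $\one$. Its Jacobian is at least $1/(d_1\cdots d_n)$ in absolute value, because the $w_j$ are integral. Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:product}
 v\leq d_1\cdots d_n,
\end{equation}
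with equality only if $Q$ is a simplex.

Let $m_j=(\vol Q)^{-1}\sum_{w\in W_j}A_w\,d(w)$, where the sum is over primitive vectors. By \eqref{eq:BH}, $m_j\leq j$. Every lattice vector outside $W_{j-1}$ has $d(w)\geq d_j$. With $m_0=0$ and $1/d_{n+1}=0$, summation by parts yields
\begin{equation}\label{eq:abel}
 \frac{\Per Q}{\vol Q}
 \leq\sum_{j=1}^n\frac{m_j-m_{j-1}}{d_j}
 =\sum_{j=1}^nm_j\Bigl(\frac1{d_j}-\frac1{d_{j+1}}\Bigr)
 \leq\sum_{j=1}^n\frac1{d_j}.
\end{equation}
So $q\leq\frac vn\sum_j1/d_j$. By \eqref{eq:sum} we have $\frac1n\sum_j1/d_j\geq1>1-\kappa_n$, and \eqref{eq:product} now gives
\[
 q-(1-\kappa_n)v\leq F(d_1,\dots,d_n):=\frac1n\sum_{j}\prod_{i\neq j}d_i-(1-\kappa_n)\prod_id_i .
\]

We claim that $F\leq\kappa_n$ on $\{d_i\geq0,\ \sum d_i\leq n\}$. Take a maximum point with as few nonzero coordinates as possible. When two coordinates vary with fixed sum, $F$ is an affine function of their product. If two nonzero coordinates were different, this function would have an interior maximum and so be constant, and we could make one of them zero. Hence the nonzero coordinates are equal. There are three cases.
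\begin{itemize}
\item If at least two coordinates vanish, then $F=0$.
\item If exactly one vanishes, then $F\leq\frac1n(n/(n-1))^{n-1}=\kappa_n$.
\item If all equal $t\leq1$, then $F=t^{n-1}-(1-\kappa_n)t^n$. This is increasing on $[0,1]$ since $n\kappa_n\geq1$, so $F\leq\kappa_n$.
\end{itemize}
This proves the first inequality. The second follows from $v\leq1$ and $\kappa_n\leq1$.

Suppose that $q=1$. If $n\geq3$, then $\kappa_n<1$ and hence $v=1$. If $n=2$, equality holds in \eqref{eq:sum}, \eqref{eq:product} and \eqref{eq:abel}, so $Q$ is a triangle. The line $W_1$ contains at most one edge normal, and the cone from $b$ over an edge has area $\frac13\vol Q$. Thus $m_1\leq2/3$, and equality in \eqref{eq:abel} forces $d_1=d_2=1$. So again $v=1$. In both cases $Q=\Sigma$ by Lemma~\ref{lem:moment}.
\end{proof}

The next estimate is needed only for the gaps and the equality case.

\begin{lemma}\label{lem:cut}
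Let $w\in\Z^n$, and suppose that $A=\{y\in\Sigma:\langle w,y-\one\rangle>1\}$ is not empty. Then
\[
 \vol A\geq\tfrac19\vol\Sigma,
 \qquad
 \int_Ay_0\,dy\geq\tfrac1{45}\vol\Sigma .
\]
\end{lemma}

\begin{proof}
Write $w=(w_1,\dots,w_n)$. Put $w_0=0$, $u_i=\max_{0\leq l\leq n}w_l-w_i$ and $U=\sum_{i=0}^nu_i$. The $u_i$ are nonnegative integers, at least one of them is zero, and
\[
 A=\{f<U-1\},\qquad f=\sum_{i=0}^nu_iy_i .
\]
Since $A\neq\emptyset$, we have $U\geq2$. We use the uniform probability measure on $\Sigma$, for which $f$ has mean $U$.

Let $g$ be a combination, with positive coefficients, of $k$ of the barycentric coordinates of an $m$-simplex, where $1\leq k\leq m$. Then
\begin{equation}\label{eq:grunbaum}
 \Pr(g<\lambda\,\mathbb Eg)\geq\lambda^k/e\qquad(0\leq\lambda\leq1).
\end{equation}
For $\lambda=1$ this follows from Gr\"unbaum's inequality \cite{Grunbaum}: a half-space containing the barycentre of a convex body in $\R^m$ contains at least $(m/(m+1))^m$ of its volume. In general, multiply the $k$ coordinates by $\lambda$ and let one further coordinate absorb the difference. This map has Jacobian $\lambda^k$ and sends $\{g<\mathbb Eg\}$ into $\{g<\lambda\mathbb Eg\}$.

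\emph{The first inequality.} Let $k\leq\min(U,n)$ be the number of nonzero $u_i$. By \eqref{eq:grunbaum}, $\Pr(A)\geq(1-1/U)^k/e$. This is at least $e^{-2}>1/9$ if $k<U$, and at least $(3/4)^4/e>1/9$ if $k=U\geq4$. If $k=U\in\{2,3\}$, then $f/(n+1)$ has the Beta$(k,n+1-k)$ law. So $\Pr(A)$ is the probability of at least $k$ successes in $n$ trials, each with success probability $(k-1)/(n+1)$. For $k=2$ this is $1-2(n/(n+1))^n\geq1/9$. For $k=3$ we have $n\geq3$, and the probability of exactly three successes is
\[
 \frac{4n(n-2)}{3(n-1)^2}\Bigl(\frac{n-1}{n+1}\Bigr)^n\geq\frac18 .
\]

\emph{The second inequality.} The variable $y_0$ has mean $1$ and density $\phi(s)=n(n+1-s)^{n-1}/(n+1)^n$. Put $\pi(s)=\Pr(A\mid y_0=s)$. We must bound $I=\int s\,\pi(s)\phi(s)\,ds$ from below.

If $u_0=0$, then $\pi$ is nondecreasing, so $I\geq\Pr(A)\geq1/9$ by Chebyshev's integral inequality. If $u_0=U$, then $\pi=1$ and $\phi\geq1/3$ on $[0,1/2)$, so $I\geq1/24$.

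Otherwise $u_0\geq1$ and $U':=U-u_0\geq1$. For $0\leq s\leq1$, the slice $A\cap\{y_0=s\}$ contains $\{g<U'-s\}$, where $g=\sum_{i\geq1}u_iy_i$. On the slice of $\Sigma$, the function $g$ has mean $U'(n+1-s)/n$ and at most $\min(U',n-1)$ nonzero coefficients. By \eqref{eq:grunbaum} and Bernoulli's inequality,
\[
 \pi(s)\phi(s)\geq\frac1e\Bigl(1-\frac s{U'}\Bigr)^{U'}\Bigl(\frac n{n+1-s}\Bigr)^{n-1}\phi(s)
 \geq\frac{1-s}{e^2}.
\]
Hence $I\geq1/(6e^2)>1/45$.
\end{proof}

\section{Okounkov bodies of Mori contractions}\label{sec:mori}

We use a theorem of Liu and Zhuang \cite[Theorem 2]{LZ}, which extends the smooth case of Bauer and Szemberg \cite{BS}: a klt Fano $n$-fold whose anticanonical Seshadri constant at some smooth point exceeds $n$ is isomorphic to $\PP^n$.

\begin{proposition}\label{prop:mori}
Let $\varphi:Y\to Z$ be a surjective morphism with connected fibres between normal projective varieties, where $Y$ is $\Q$-factorial and klt of dimension $n$. Let $x$ be a smooth point of $Y$ that is not isolated in its fibre. Let $D$ be a big $\Q$-divisor, and suppose that $-K_Y$ and $-K_Y-D$ are $\varphi$-ample. If $Y\not\cong\PP^n$, then
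\[
 \vol\bigl(\Sigma\setminus\Delta_x(D)\bigr)\geq\tfrac19\vol\Sigma,
 \qquad
 \int_{\Sigma\setminus\Delta_x(D)}y_0\,dy\geq\tfrac1{45}\vol\Sigma .
\]
\end{proposition}

\begin{proof}
Let $M$ be the pullback of a very ample divisor on $Z$ such that $M-K_Y$ and $M-K_Y-D$ are ample. If $Z$ is a point, take $M=0$. Let $P$ be the closure of the increasing union $\bigcup_{m\geq1}\Delta_x(mM-K_Y)$. It is a convex set containing $\Delta_x(D)$, and its interior is the union of the interiors of these bodies. By Lemma~\ref{lem:adjoint}, for every integer $k\geq0$,
\begin{equation}\label{eq:descent}
 p\in\Z^n\cap\inte\bigl((k+1)P\bigr)
 \ \Longrightarrow\
 p-\one\in\nu\bigl(H^0(mM-kK_Y)\bigr)\text{ for }m\gg0 .
\end{equation}
In this situation $p-\one\in kP$ if $k\geq1$, and $P+(p-\one)\subset P$ if $k=0$.

\emph{Step 1: $P$ does not contain $\Sigma$.} Suppose that it does. If $Z$ is a point, \eqref{eq:descent} shows that every $\beta\in\Z^n_{\geq0}$ with $|\beta|\leq k(n+1)$ is the value of a section of $-kK_Y$. Thus $-kK_Y$ separates $k(n+1)$-jets at $x$, and the Seshadri constant of $-K_Y$ at $x$ is at least $n+1$. Then $Y\cong\PP^n$, contrary to assumption.

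If $Z$ is not a point, $M$ has a nonzero section vanishing at $x$. Its value $\beta\neq0$ satisfies $P+\R_{\geq0}\beta\subset P$. Since $\one+e_i-\varepsilon\beta\in\inte\Sigma$ for small $\varepsilon>0$, each $\one+e_i$ is interior to $P$. By \eqref{eq:descent} with $k=0$, some $mM$ has sections with values $e_1,\dots,e_n$. These are pulled back from $Z$ and give local coordinates at $x$. So $x$ is isolated in its fibre, again a contradiction.

\emph{Step 2: an integral separating hyperplane.} Assume first that $\one\in\inte P$. The gauge
\[
 g(v)=\inf\{t>0:\one+v/t\in P\}
\]
is finite, convex and positively homogeneous. Let $v\in\Z^n$ and $k=\lfloor g(v)\rfloor$. Then $p=(k+1)\one+v$ is interior to $(k+1)P$, and \eqref{eq:descent} gives $g(v)\leq k$. Hence $g$ takes integer values on $\Z^n$.

We now argue as for the Thurston norm \cite{Thurston}. By Step 1, the open set $(\inte\Sigma)\setminus P$ is not empty. It therefore contains a point $\one+v$ such that $g$ is differentiable at $v$. Put $w=\nabla g(v)$. If $v_j\in\Z^n$ and $v_j-jv$ is bounded, the integers $g(v_j+e_i)-g(v_j)$ converge to the $i$-th coordinate of $w$. So $w\in\Z^n$. Moreover $\langle w,\cdot\rangle\leq g$ and $\langle w,v\rangle=g(v)>1$. The set $A$ of Lemma~\ref{lem:cut} is thus nonempty and disjoint from $P$, and both estimates follow.

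If $\one\notin\inte P$, there is a unit vector $u$ with $\langle u,y-\one\rangle\leq0$ on $P$. Choose $w^{(j)}\in\Z^n$ with $w^{(j)}/j\to u$. The corresponding sets $A$ are nonempty for large $j$, and they converge in measure to $\{y\in\Sigma:\langle u,y-\one\rangle>0\}\subset\Sigma\setminus P$. The estimates of Lemma~\ref{lem:cut} pass to the limit.
\end{proof}

\begin{corollary}\label{cor:mmp}
Let $L$ be an ample $\Q$-divisor on a smooth projective $n$-fold $X$ such that $K_X+L$ is not pseudoeffective. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a birational map $X\dashrightarrow\PP^n$ whose inverse contracts no divisor, and $L^n<(n+1)^n$.
\item[(b)] For general $x\in X$, we have $\int_{\Sigma\cap\Delta_x(L)}y_0\,dy\leq\frac{44}{45}\vol\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose an effective $B\sim_\Q L$ with $(X,B)$ klt. By \cite[Corollary 1.3.3]{BCHM}, a $(K_X+B)$-minimal model program $f:X\dashrightarrow Y$ ends in a Mori fibre space $\varphi:Y\to Z$. Put $D=f_*B$. Then $f^{-1}$ contracts no divisor, $Y$ is $\Q$-factorial and klt, $\dim Z<n$, the relative Picard number is one, and $-K_Y-D$ is $\varphi$-ample. The effective divisor $D$ is nonnegative on a general contracted curve, so $-K_Y$ is $\varphi$-ample too.

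Sections of multiples of $L$ push forward to sections of multiples of $D$. Hence $D$ is big, and $\Delta_x(L)\subset\Delta_x(D)$ wherever $f$ is a local isomorphism. If $Y\not\cong\PP^n$, Proposition~\ref{prop:mori} gives (b). If $Y\cong\PP^n$, then $Z$ is a point and $L^n\leq D^n<(n+1)^n$, which is (a).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We keep the notation $\xi$, $L_j$ and $\Delta_x$ of Section~\ref{sec:body}.

\subsection{Proof of the inequalities in Theorem \ref{thm:main}}

Let $x$ be very general. Apply Proposition~\ref{prop:perimeter} to $L_j$ and let $j\to\infty$. By \eqref{eq:numerical} and the upper semicontinuity of $\Per$,
\begin{equation}\label{eq:SPer}
 \cS\leq\frac{(n-1)!}{(n+1)^n}\Per\Delta_x=\frac{\Per\Delta_x}{\Per\Sigma}.
\end{equation}
The body $\Delta_x$ is admissible by Proposition~\ref{prop:curvature}(2). Proposition~\ref{prop:convex} and \eqref{eq:volume} give $\cS\leq\cV+\kappa_n(1-\cV)\leq1$.\qed

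\subsection{Proof of Theorem \ref{thm:gap}}

(1) Choose $j$ with $L_j^n>\frac{44}{45}(n+1)^n$. The class $K_X+L_j$ is not pseudoeffective, since $K_X+\xi$ is not big. For very general $x$, Proposition~\ref{prop:curvature}(2) and Lemma~\ref{lem:moment} give
\[
 \int_{\Sigma\cap\Delta_x(L_j)}y_0\,dy\geq\vol\Delta_x(L_j)>\tfrac{44}{45}\vol\Sigma .
\]
So alternative (a) of Corollary~\ref{cor:mmp} holds. The inverse map $\PP^n\dashrightarrow X$ contracts no divisor, and is therefore an open immersion outside a subset of codimension at least two.

(2) The class $K_X+\xi$ is not ample, by Proposition~\ref{prop:curvature}(1). By the cone theorem \cite[Theorem 3.7]{KM}, $\overline{NE}(X)$ is generated by finitely many $K_X$-negative extremal rays together with the part where $K_X+\xi/2\geq0$. The class $K_X+\xi$ is positive on nonzero elements of the latter part. Kleiman's criterion thus gives one of these rays, say $R$, with $(K_X+\xi)\cdot R\leq0$.

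Let $\varphi$ be the contraction of $R$, and let $x$ lie on a contracted curve. Both $-K_X$ and $-K_X-L_j$ are positive on $R$, hence $\varphi$-ample. By Proposition~\ref{prop:curvature}(3), $\Delta_x(L_j)\subset\Sigma$. If $X\not\cong\PP^n$, Proposition~\ref{prop:mori} gives $\vol\Delta_x(L_j)\leq\frac89\vol\Sigma$ for all $j$, and so $\cV\leq8/9$.\qed

\subsection{Equality and rigidity}

If $X=\PP^n$ and $[\omega]=[\omega_{\FS}]$, then $\cS=1$ by \eqref{eq:numerical}. Conversely, suppose that $\cS=1$. By \eqref{eq:SPer} and Proposition~\ref{prop:convex}, $\Delta_x=\Sigma$ for very general $x$. Thus $\cV=1$, and
\begin{equation}\label{eq:degreezero}
 (K_X+\xi)\cdot\xi^{n-1}=0 .
\end{equation}

We claim that $K_X+\xi$ is pseudoeffective. If not, there is a $\Q$-divisor $L$ such that $L-\xi$ is ample and $K_X+L$ is not pseudoeffective. Then $L^n>(n+1)^n$, and $\Delta_x(L)\supset\Sigma$ for very general $x$. This violates both alternatives of Corollary~\ref{cor:mmp}.

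A closed positive current in the class $K_X+\xi$ has zero mass by \eqref{eq:degreezero}, so $-K_X\equiv\xi$. Apply Proposition~\ref{prop:mori} to the map from $X$ to a point, with $D=L_j$. Since $\vol(\Sigma\setminus\Delta_x(L_j))\to0$, we conclude that $X\cong\PP^n$. Finally, $\cV=1$ gives $[\omega]=[\omega_{\FS}]$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem~\ref{thm:DS}, Theorem~\ref{thm:main} applies. We have $S_\omega\geq n(n+1)$: in the Ricci case take the trace, and in the other case use Berger's formula that $H_\omega$ has spherical mean $2S_\omega/(n(n+1))$. The first displayed inequality is a restatement of $\cS\leq1$. Inequality \eqref{eq:stability} follows from $\cS-\cV\leq\kappa_n(1-\cV)$ and $n\kappa_n<e$. If $\cS=1$, then $\cV=1$, and under either hypothesis this forces $(X,\omega)$ to be biholomorphically isometric to $(\PP^n,\omega_{\FS})$ by \cite[Corollary 1.2]{DS}. The converse is clear.
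\end{proof}

\section{Concluding remarks}\label{sec:remarks}

(1) The bound $\cS\leq1$ is sharp, and the coefficient $\kappa_n$ in \eqref{eq:main} is within a factor $e/2$ of the best possible. To see this, give $\PP^1\times\PP^{n-1}$ the metric $t\omega_{\FS}\oplus s\omega_{\FS}$, where
\[
 \frac t2+\frac{(n-1)s}n=\frac n{n+1}.
\]
Taking $B$ scalar on each factor shows that $\mu_{\RC}\geq(n+1)/n$. As $t\to0$,
\[
 \cV\to0,\qquad \cS\to2\Bigl(\frac n{n+1}\Bigr)^n\kappa_n>\frac2e\,\kappa_n .
\]
In particular, $\cS\leq\cV^{(n-1)/n}$ fails in general.

\medskip
(2) We do not claim that the thresholds in Theorem~\ref{thm:gap} are optimal. The K\"ahler--Einstein quadric shows that the first cannot be less than $2(n/(n+1))^n$. The product metric with $t=1/n$ and $s=1-1/n$ has $H\geq2$, so the second cannot be less than $(1-1/n)^{n-1}$. It is natural to ask whether these two values are the sharp ones.

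\medskip
(3) Under the mean RC bound alone, equality in Theorem~\ref{thm:main} determines the complex manifold and the K\"ahler class. Datar and Seshadri ask whether the metric must then be a Fubini--Study metric. The arguments above do not decide this.

\end{document}
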